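# A short proof of the circle reduction of the Laplacian flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowdar reduced the $S^1$-invariant Laplacian flow of closed $G_2$-structures to a system of four equations on the quotient six-manifold, and deduced that this system has a unique short-time solution. We give a short proof in which all four equations are read off from one pointwise identity. The same identity gives the converse implication and the propagation of the constraint. The only analytic input is standard parabolic theory.

## 1. The theorem

Let $L\to P$ be a principal circle bundle, with generator $Y$, over a closed six-manifold. By *data* we mean an $SU(3)$-structure $(\omega,\Omega=\Omega^++i\Omega^-)$ on $P$, a positive function $H$ on $P$, and a connection form $\xi$ on $L$. Everything is smooth, forms on $P$ are identified with their pullbacks, and a dot denotes $\partial_t$.

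The symbols $*$, $d^*=-{*d*}$, $\langle\cdot,\cdot\rangle$ and $\mathrm{vol}=\frac16\omega^3=\frac14\Omega^+\wedge\Omega^-$ refer to the $SU(3)$-structure. The almost complex structure $J$ acts on forms by pullback, and $d^cf=Jdf$. Put
$$F=d\xi,\qquad \rho=H^{3/2}\Omega^+,\qquad \sigma=H^{1/2}\Omega^- .$$
Let $F_6$ be the $(2,0)+(0,2)$ part of $F$. Define a 1-form $\gamma$ by $\gamma\wedge\Omega^+=H^{-1/2}F_6\wedge\omega$, and set
$$\tau_h=d^*(H^{1/2}\Omega^+),\qquad \tau_v=2d^c(H^{-1})-2H^{-2}J\gamma .$$
Fowdar's system for a family of data is
$$\dot\omega=-d\tau_v,\tag{S1}$$
$$\dot\sigma=\tfrac13\big(H^{-3/2}|\tau_h|^2+H^{3/2}|\tau_v|^2\big)\Omega^--H^{-1}{*}(d\tau_h+F\wedge\tau_v),\tag{S2}$$
$$\partial_t\log H=\tfrac16\big(H^{-2}|\tau_h|^2+H|\tau_v|^2\big)+\tfrac12\langle d\tau_v,\omega\rangle,\tag{S3}$$
$$\dot\xi=-{*}\big((Jd\tau_v)\wedge H^{3/2}\Omega^-\big).\tag{S4}$$
A *Laplacian flow* [3] is a family of closed $G_2$-structures satisfying $\dot\varphi=dd^*_\varphi\varphi$.

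**Theorem 1** (cf. [8, Theorem 4.2]). *Suppose that the initial data satisfy*
$$d\omega=0,\qquad d\rho=-F\wedge\omega.\tag{1}$$
*Then (S1)–(S4) has a solution for a short time, and any two solutions agree on their common interval. Every solution satisfies (1) for as long as it exists. Moreover, a family of data with this initial value solves (S1)–(S4) if and only if $\varphi=\xi\wedge\omega+\rho$ is a Laplacian flow.*

Condition (1) is the hypothesis of [8]; see the end of Section 2.

### Previous work

The warped product case is due to Fino and Raffero [7]. The only proof of the general case that I know is Fowdar's [8]. It expresses the $G_2$ torsion through the $SU(3)$ intrinsic torsion classes. It then derives the equations for $\xi$, $H$ and $\Omega^-$ in separate propositions, using Bryant's evolution equations [3] for the dual 4-form and for the metric or volume form.

Finally, it quotes the short-time existence and uniqueness of the Laplacian flow. Bryant and Xu [4] proved this with the Nash–Moser theorem. Xu and Ye [15] avoided Nash–Moser by developing a parabolic theory for closed forms. Bedulli and Vezzoni [1] shortened the proof by applying Hamilton's theorem on flows with an integrability condition, which Hamilton proved by Nash–Moser.

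### What is new

1. **One identity gives all four equations** (Lemma 3 and Step 1 of Section 4). We need neither the $SU(3)$ torsion classes, nor the decomposition of forms under $G_2$, nor any of Bryant's evolution equations.

2. **The same identity gives the converse** (Step 2). The computations in [8] pass from the Laplacian flow to the system. Uniqueness also needs the opposite direction, which is not written out there. We prove it without assuming (1) at positive times.

3. **The analysis is reduced to one strongly parabolic system** (Section 5), through a two-case symbol computation. A reader willing to quote [4] can skip that section.

## 2. Linear algebra

Locally there is an orthonormal coframe with
$$\omega=e^{12}+e^{34}+e^{56},\qquad \Omega=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6),\qquad Je^1=-e^2 .$$
We extend $*$ complex linearly. It maps type $(p,q)$ to type $(3-q,3-p)$, and $*^2=(-1)^k$ on $k$-forms. We use the following standard facts of Hermitian linear algebra.

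- For a primitive $(1,1)$-form $\beta$, we have $*\beta=-\beta\wedge\omega$.
- The star acts as $-i$ on $\Omega$ and on $\Lambda^{1,0}\wedge\omega$, and as $+i$ on primitive $(2,1)$-forms.

For a 1-form $\alpha$ put $\hat\alpha=*(\alpha\wedge\Omega^+)$. This identifies 1-forms with forms of type $(2,0)+(0,2)$, and
$$\hat\alpha\wedge\omega=*\hat\alpha=\alpha\wedge\Omega^+,\quad
\hat\alpha\wedge\Omega^+=2{*\alpha},\quad
\hat\alpha\wedge\Omega^-=-\alpha\wedge\omega^2,\quad
*(\alpha\wedge\omega^2)=-2J\alpha.\tag{2}$$
Since $SU(3)$ is transitive on unit covectors, it suffices to check (2) for $\alpha=e^1$, where $\hat\alpha=-e^{36}-e^{45}$.

The form $\varphi=\xi\wedge\omega+\rho$ is the standard $G_2$ form in the coframe $H^{-1}\xi,H^{1/2}e^1,\dots,H^{1/2}e^6$. Hence, for a $k$-form $\kappa$ on $P$,
$$*_\varphi\kappa=(-1)^kH^{2-k}\,\xi\wedge*\kappa,\qquad *_\varphi(\xi\wedge\kappa)=H^{4-k}{*\kappa}.\tag{3}$$
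In particular,
$$\psi:=*_\varphi\varphi=\tfrac12H^2\omega^2-\xi\wedge\sigma,\qquad \mathrm{vol}_\varphi=H^2\xi\wedge\mathrm{vol}.$$
Conversely, $G_2$ is transitive on unit vectors, with stabiliser $SU(3)$. So every invariant $G_2$-structure on $L$ comes from unique data, with $H=|Y|_\varphi^{-1}$, $\xi=H^2g_\varphi(Y,\cdot)$ and $\omega=\iota_Y\varphi$.

In [8, Theorem 3.3] the second condition in (1) is written as $F=-{*}((*d\rho)\wedge\omega)$. The two versions are equivalent. Indeed, $d\omega=0$ gives $\omega\wedge d\rho=0$, so $*d\rho$ is primitive. The map $\kappa\mapsto*(\kappa\wedge\omega)$ is injective on 2-forms and is an involution on primitive ones.

## 3. Two applications of the Leibniz rule

Both lemmas below come from one observation. The form $\Omega$ is locally a product of three $(1,0)$-forms, so every term of $d\Omega$ or $\dot\Omega$ retains two of these factors.

Put $\tau=\tau_h+\xi\wedge\tau_v$. Then
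$$|\tau|_\varphi^2=H^{-2}|\tau_h|^2+H|\tau_v|^2,\qquad d\tau=-\xi\wedge d\tau_v+d\tau_h+F\wedge\tau_v.\tag{4}$$

For closed $\varphi$, the first lemma recovers the classical torsion identities [6, 3]. We keep the error terms for use in Step 2.

**Lemma 2.** *Suppose $d\omega=0$, so that $C:=d\varphi=d\rho+F\wedge\omega$ is a form on $P$. Define a 1-form $\varepsilon$ by $H^{3/2}{*\varepsilon}=(*C)\wedge\sigma$. Then $\tau=-{*_\varphi}d\psi=d^*_\varphi\varphi$, and*
$$\tau\wedge\varphi=d\psi+(*C)\wedge\sigma+\xi\wedge\varepsilon\wedge\Omega^+,\qquad
\tau\wedge\psi=\tfrac12H^{1/2}\,\xi\wedge\varepsilon\wedge\omega^2.\tag{5}$$

*Proof.* By (2), $F_6=H^{1/2}\hat\gamma$. Hence $d\psi=\xi\wedge d\sigma+A$, where
$$A=H\,dH\wedge\omega^2-F\wedge\sigma=H(dH+\gamma)\wedge\omega^2=-H^3{*\tau_v}.$$
Also $\tau_h=-{*d\sigma}$ by definition. So (3) gives $\tau=-{*_\varphi}d\psi$.

The form $d(H^{1/2}\Omega)$ has type $(3,1)+(2,2)$, so its star has type $(2,0)+(1,1)$. Therefore $\big({*d}(H^{1/2}\Omega)\big)\wedge H^{3/2}\Omega=0$. Taking the imaginary part and using (2), we get
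$$\tau_h\wedge\rho=\Big[{*}\big(C-F\wedge\omega-H^{1/2}dH\wedge\Omega^+\big)\Big]\wedge\sigma=(*C)\wedge\sigma+A.\tag{6}$$
Since $\omega\wedge d\sigma=0$, the form $\tau_h$ is primitive. Write $\tau_h=\hat\alpha+\beta$, with $\beta$ primitive of type $(1,1)$. Then $\tau_h\wedge\omega=d\sigma+2\alpha\wedge\Omega^+$, and (6) says that
$$2\alpha+H^{3/2}\tau_v=\varepsilon .$$
Now (5) follows by substituting this and (6) into
$$\tau\wedge\varphi=\tau_h\wedge\rho+\xi\wedge(\tau_h\wedge\omega+\tau_v\wedge\rho),\qquad
\tau\wedge\psi=\xi\wedge\big(\tfrac12H^2\tau_v+H^{1/2}\alpha\big)\wedge\omega^2.\qquad\square$$

The second lemma is the main identity. It is pointwise and holds for every family of data. The comparison of $\dot\Omega^+$ with $\dot\Omega^-$ by type goes back to Hitchin [11].

**Lemma 3.** *For any family of data, set*
$$\lambda=2\,\partial_t\log H+\langle\dot\omega,\omega\rangle,\qquad \nu=\dot\xi+H^{3/2}{*}(\dot\omega\wedge\Omega^-).$$
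*Then there is a time-dependent function $u$ on $P$ such that*
$$\boxed{\ \dot\varphi=\xi\wedge\dot\omega+H{*\dot\sigma}+\lambda\rho+\nu\wedge\omega+u\sigma\ }\tag{7}$$
*and*
$$\dot\varphi\wedge\psi=3\lambda\,\mathrm{vol}_\varphi,\qquad
\dot\varphi\wedge\varphi=-\xi\wedge\nu\wedge\omega^2-2uH^2\,\mathrm{vol}.\tag{8}$$

*Proof.* We have $\dot\varphi=\xi\wedge\dot\omega+\dot\xi\wedge\omega+\dot\rho$, where $\dot\xi$ is a form on $P$. Since $\dot\Omega$ has type $(3,0)+(2,1)$, we can write
$$\dot\Omega=(a+ib)\Omega+\eta\wedge\omega+\chi,$$
with $a,b$ real, $\eta$ of type $(1,0)$, and $\chi$ primitive of type $(2,1)$. Differentiating $\Omega^+\wedge\Omega^-=\frac23\omega^3$ and $\omega\wedge\Omega=0$ gives
$$2a=\langle\dot\omega,\omega\rangle,\qquad \eta\wedge\omega^2=-\dot\omega\wedge\Omega.$$
By (2), the second equation says $2i\eta=*(\dot\omega\wedge\Omega)$. So, with $h=\partial_t\log H$,
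$$\lambda=2h+2a,\qquad \nu=\dot\xi+2H^{3/2}\operatorname{Re}\eta .$$
The operator $1+i*$ kills $\chi$ and doubles the other two terms of $\dot\Omega$. Taking real parts,
$$\dot\Omega^+-*\dot\Omega^-=2a\Omega^+-2b\Omega^-+2\operatorname{Re}\eta\wedge\omega .$$
Since $\dot\rho-H{*\dot\sigma}=2h\rho+H^{3/2}(\dot\Omega^+-*\dot\Omega^-)$, this proves (7) with $u=-2bH$.

For (8), expand
$$\dot\varphi\wedge\psi=\xi\wedge\big(\tfrac12H^2\dot\omega\wedge\omega^2+\dot\rho\wedge\sigma\big)=\big(2a+(6h+4a)\big)\mathrm{vol}_\varphi,$$
$$\dot\varphi\wedge\varphi=\xi\wedge\big(\dot\omega\wedge\rho-\dot\rho\wedge\omega-\dot\xi\wedge\omega^2\big)+\dot\rho\wedge\rho .$$
In the last line, $\dot\rho\wedge\omega=-\dot\omega\wedge\rho=H^{3/2}\operatorname{Re}\eta\wedge\omega^2$ and $\dot\rho\wedge\rho=4bH^3\,\mathrm{vol}$. $\square$

## 4. Proof of Theorem 1

We first rewrite the system. Wedging a 2-form with $\Omega^-$ kills its $(1,1)$ part, and $J=-1$ on the remaining part. So the right side of (S4) is $H^{3/2}{*}(d\tau_v\wedge\Omega^-)$. Apply $H*$ to (S2), and use (4) and $H{*\sigma}=-\rho$. The system (S1)–(S4) becomes
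$$\dot\omega=-d\tau_v,\qquad H{*\dot\sigma}+\lambda\rho=d\tau_h+F\wedge\tau_v,\qquad \lambda=\tfrac13|\tau|^2_\varphi,\qquad \nu=0.\tag{S}$$

**Step 1. An invariant Laplacian flow solves (S).**

Here $d\varphi=0$, which is equivalent to (1). By Lemma 2, $\dot\varphi=d\tau$, $\tau\wedge\varphi=d\psi$ and $\tau\wedge\psi=0$. Applying $d$ to the last two equations gives
$$\dot\varphi\wedge\varphi=0,\qquad \dot\varphi\wedge\psi=-\tau\wedge d\psi=|\tau|_\varphi^2\,\mathrm{vol}_\varphi .$$
By (8), $\nu=0$, $u=0$ and $\lambda=\frac13|\tau|^2_\varphi$. Comparing (7) with $d\tau$ in (4) gives the other two equations of (S).

**Step 2. A solution of (S) that satisfies (1) initially is a Laplacian flow.**

Since $\dot\omega$ is exact, $\omega$ stays closed, so Lemma 2 applies. Substituting (S) into (7) gives
$$\dot\varphi=d\tau+u\sigma,\qquad\text{and hence}\qquad \dot C=d(u\sigma).\tag{9}$$
We must show that $C$ and $u$ vanish. Wedge the first equation with $\varphi$, and use (8) and $\sigma\wedge\varphi=-4H^2\mathrm{vol}$. This gives
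$$2uH^2\,\mathrm{vol}=d\tau\wedge\varphi=d(\tau\wedge\varphi)-\tau\wedge C .$$
Insert (5) and keep the terms without a factor $\xi$:
$$2uH^2\,\mathrm{vol}=d(\sigma\wedge*C)+F\wedge\varepsilon\wedge\Omega^+-\tau_h\wedge C=d(\sigma\wedge*C)+O(|C|).\tag{10}$$
Here and below we work on a compact time interval, and constants may depend on the solution. By (9), Stokes' theorem and (10),
$$\begin{aligned}
\frac12\frac{d}{dt}\int_P|C|^2\,\mathrm{vol}
&=\int_P du\wedge\sigma\wedge*C+\int_PO\big(|u||C|+|C|^2\big)\,\mathrm{vol}\\
&=\int_P\Big(-2H^2u^2+O\big(|u||C|+|C|^2\big)\Big)\mathrm{vol}\ \le\ c\int_P|C|^2\,\mathrm{vol}.
\end{aligned}$$
Since $C(0)=0$, Gronwall's inequality gives $C\equiv0$. Thus (1) persists. Then (10) gives $u=0$, and (9) becomes $\dot\varphi=d\tau=dd_\varphi^*\varphi$.

**Step 3. Existence and uniqueness.**

By (1), the initial form $\varphi_0$ is closed. Proposition 4 below gives a unique Laplacian flow starting from it. Its translates under the circle action are Laplacian flows with the same initial value, so it is invariant. By Step 1 its data solve the system. By Step 2 every solution of the system comes from a Laplacian flow starting at $\varphi_0$. Since $\varphi$ determines the data, the solution is unique. $\square$

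## 5. The parabolic step

**Proposition 4** (Bryant–Xu [4]). *On a closed seven-manifold, every closed $G_2$-structure $\varphi_0$ is the initial value of a short-time Laplacian flow. Any two such flows agree on their common interval.*

We derive this from two standard results on closed manifolds. Symbols are formed by replacing $\partial_j$ with $\zeta_j$.

- **Strongly parabolic systems** ([12]; see also [14, Chapter 15]). Let $\mathcal Q$ be a smooth second-order quasilinear operator on sections of an open subset of a Euclidean vector bundle. Suppose the symbol $p_\zeta$ of its linearisation at a smooth section $s_0$ satisfies $\langle p_\zeta w,w\rangle\ge c|\zeta|^2|w|^2$ for some $c>0$. Then $\dot s=\mathcal Q(s)$, $s(0)=s_0$, has a unique smooth solution for a short time.
- **Harmonic map heat flow** ([9, §6], [2, Chapter 3]). For a smooth family of metrics $g(t)$ and a fixed metric $\bar g$, the equation $\dot f=\Delta_{g(t),\bar g}f$, $f_0=\mathrm{id}$, has a short-time solution consisting of diffeomorphisms.

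As in [4], we use DeTurck's trick [5]. As in [1], we allow forms that are not closed. Adding a large multiple of $-d^*d\varphi$ then makes the equation strongly parabolic.

*Proof.* Fix a metric $\bar g$, and let $V^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k)$ be the usual DeTurck field of $g=g_\varphi$. For a constant $K>0$, consider the following equation on all $G_2$-structures:
$$\dot\varphi=Q(\varphi)-K\,d_\varphi^*d\varphi,\qquad Q(\varphi)=d\big({-{*_\varphi}}d\psi+\iota_V\varphi\big).\tag{11}$$

*The symbol.* Let $\zeta$ be a unit covector. A variation $w$ of $\varphi$ induces variations $\delta\psi$ and $\delta g$. The symbol of the linearisation of $Q$ is
$$q(w)=\zeta\wedge\big({-{*_\varphi}}(\zeta\wedge\delta\psi)+\iota_v\varphi\big),\qquad v^\flat=\delta g(\zeta^\sharp,\cdot)-\tfrac12(\operatorname{tr}\delta g)\,\zeta .$$
Its image lies in $W=\zeta\wedge\Lambda^2$. We claim that $q$ is the identity on $W$.

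At the point in question, write $\varphi=\zeta\wedge\omega+\Omega^+$ as in Section 2, with $H=1$. Modulo $\zeta$, the forms $\iota_X\varphi$ span $\omega$ and the forms of type $(2,0)+(0,2)$. So $W$ is spanned by elements of two kinds.

(i) $w=\zeta\wedge\iota_X\varphi$. This variation comes from pulling back by $1+s\,\zeta\otimes X$. Hence $\delta\psi=\zeta\wedge\iota_X\psi$ and $\delta g=\zeta\otimes X^\flat+X^\flat\otimes\zeta$. Thus $\zeta\wedge\delta\psi=0$ and $v=X$, so $q(w)=w$.

(ii) $w=\zeta\wedge\beta$, with $\beta$ primitive of type $(1,1)$. After an $SU(3)$ rotation, $\beta=\sum c_j\,e^{2j-1}\wedge e^{2j}$ with $\sum c_j=0$. This variation comes from scaling $e^{2j-1}$ and $e^{2j}$ by $\exp(sc_j/2)$, which fixes $\zeta$, $\Omega$ and the volume form. Hence $v=0$ and $\delta\psi=\beta\wedge\omega=-{*\beta}$. By (3), $q(w)=w$.

The symbol of $-d^*d$ is the orthogonal projection onto $W^\perp$. So for $w\in W$ and $w'\in W^\perp$, the symbol $p$ of (11) satisfies
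$$\langle p(w+w'),w+w'\rangle=|w|^2+\langle q(w'),w\rangle+K|w'|^2\ge\tfrac12\big(|w|^2+|w'|^2\big),$$
provided $2K\ge1+\|q\|^2$. The norm $\|q\|$ is a universal constant, since all pairs $(\varphi,\zeta)$ are linearly equivalent. Fix such a $K$. Then (11) has a unique short-time solution $\tilde\varphi$ starting at $\varphi_0$.

*Existence.* The form $D=d\tilde\varphi$ satisfies $\dot D=-K\,dd_{\tilde\varphi}^*D$. In the $L^2$ norms of $g_{\tilde\varphi}$,
$$\frac{d}{dt}\|D\|^2\le-2K\|d^*_{\tilde\varphi}D\|^2+c\|D\|^2 .$$
Since $D(0)=0$, we get $D\equiv0$. So (11) reads
$$\partial_t\tilde\varphi=dd^*_{\tilde\varphi}\tilde\varphi+\mathcal L_{V(\tilde\varphi)}\tilde\varphi.\tag{12}$$
Solve the ordinary differential equation
$$\dot f=-V(\tilde\varphi)\circ f,\qquad f_0=\mathrm{id}.\tag{13}$$
Then $f_t^*\tilde\varphi$ is a Laplacian flow starting at $\varphi_0$.

*Uniqueness.* We follow Hamilton's argument for the Ricci flow [9]. Given a Laplacian flow $\varphi$ starting at $\varphi_0$, let $f_t$ solve the harmonic map heat flow from $g_{\varphi(t)}$ to $\bar g$, and put $\tilde\varphi=(f_t^{-1})^*\varphi$. By naturality of the tension field,
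$$\dot f=(\Delta_{g_{\tilde\varphi},\bar g}\,\mathrm{id})\circ f=-V(\tilde\varphi)\circ f .$$
Thus (13) holds, and hence so does (12). Since $\tilde\varphi$ is closed, it solves (11), so it is determined by $\varphi_0$ for a short time. Then (13) determines $f$, and therefore $\varphi=f^*\tilde\varphi$.

So two Laplacian flows with the same initial value agree for a short time. Restarting at the last time up to which they agree shows that they agree on their whole common interval. $\square$
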